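\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\var}{\operatorname{Var}}

\title{\bf The Limits of Conversation in Strategic Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what unmediated conversation of unlimited length can achieve in the quadratic Crawford--Sobel model. The players may exchange arbitrary messages for infinitely many rounds, and we bound all equilibria. First, for every log-concave prior on $[0,1]$ with mean $\mu$, conversation can transmit information if and only if the sender's bias $b$ satisfies $(\mu-b)(1+2b)>\mu^2$. For the uniform prior this reads $b<1/\sqrt8$, so the range found by Krishna and Morgan (2004) cannot be extended, although mediation is informative for all $b<1/2$. Second, under the uniform prior, conversation cannot even approximate optimal mediation for any $b\in(1/8,1/2)$, and the shortfall is of exact order $(b-1/8)^2$ near $1/8$. Third, the gain from the best conversation vanishes at the exact order $(1/\sqrt8-b)^2$. All three results come from a chord bound on the kinks of the sender's value function.
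\begin{description}
\item[Keywords:] Long cheap talk; Conversation; Mediation; Upper envelope
\item[JEL Classification:] C72, D82, D83.
\end{description}
\end{abstract}

\section{Introduction}

A manager who depends on a biased employee for information need not settle for a single report. She can call a meeting, and then another, and let the agenda of each depend on what was said before. She can also appoint an intermediary who hears the employee in private and passes on a recommendation. Meetings need no trusted outsider, so it matters whether enough of them can do the intermediary's job.

The standard setting for this question is the uniform-quadratic model of \citet{cs}, with sender bias $b$. A single report can be informative only if $b<1/4$. \citet{km} discovered that a short conversation can be informative for all $b<1/\sqrt8$. \citet{ghps} found the optimal mediator, who is informative for all $b<1/2$, and showed that a finite conversation matches him exactly only if $b\le1/8$. \citet{cghp} then showed that, for biases between $1/8$ and $1/\sqrt8$, longer conversations raise payoffs within a class of equilibria.

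These findings leave two questions. Can some longer or more intricate conversation transmit information when $1/\sqrt8\le b<1/2$? And can conversations reach the mediation payoff for $b>1/8$, either in the limit or with infinitely many rounds? Constructions within a class cannot rule this out, and neither can the failure of exact attainment at each finite horizon. To our knowledge, the only upper bound available for all conversations has been the mediation payoff itself.

We answer both questions in the negative. The players in our model talk simultaneously for infinitely many rounds, with arbitrary message sets, and we consider every Nash equilibrium. There are three results.

First, for every log-concave prior on $[0,1]$ with mean $\mu$, an informative conversation exists if and only if
\[
b<b^*(\mu):=\frac{2\mu-1+\sqrt{1+4\mu(1-\mu)}}{4}.
\]
The threshold depends on the prior only through its mean. It lies strictly between the threshold for one report, $\mu/2$, and the threshold for mediation, $\mu$. For the uniform prior it equals $1/\sqrt8$.

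Second, under the uniform prior and for each $b\in(1/8,1/2)$, all conversations fall short of optimal mediation by a common positive amount. As $b$ decreases to $1/8$, the shortfall of the best conversations is of exact order $(b-1/8)^2$.

Third, we give a closed-form bound on the gain from conversation under the uniform prior. It shows that the gain is of exact order $(1/\sqrt8-b)^2$ just below the threshold.

The technical difficulty is that conversations have no revelation principle, and posterior beliefs need not be supported on intervals. We therefore do not classify equilibria. We write the sender's continuation value as an upper envelope, whose upward kinks account for all the information transmitted. A chord across the gaps of the posterior support then shows that each kink forces the lowest type to face low actions. This yields linear inequalities on the kinks that every conversation satisfies and that a mediator can violate.

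Section 2 sets up the game, and Section 3 describes equilibria through their kinks. Section 4 reviews one-round talk and mediation. Section 5 contains the results, and Section 6 closes. Proofs are in the Appendix.

\paragraph{Related literature:} The paper is connected to work on long cheap talk and to work on public information that precedes cheap talk.

In the first literature, \citet{forges} showed by example that extra rounds enlarge the set of equilibrium payoffs. \citet{ah}, building on \citet{hart}, characterize equilibria of finite games by martingales of beliefs and promised payoffs. Our promised payoff is of their kind; what we add is the chord that bounds it from above. \citet{agt} compare long cheap talk with mediation in finite games. The closest papers are \citet{km}, \citet{ghps} and \citet{cghp}. The equilibrium in the ``if'' half of our first result is the nonmonotonic equilibrium of \citet{km}, adapted to general priors. The focus on the lowest type's payoff is due to \citet{ghps}. The mediation payoff can be reached with outside help, such as noise \citep{bbk}, a strategic intermediary \citep{iv10} or private correlation \citep{blume}. Our results show that for $b\in(1/8,1/2)$ some such help is necessary.

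In the second literature, \citet{kt} place a cheap-talk game after a public split of beliefs. They write the continuation payoff as an upper envelope and draw global conclusions from its upward kinks and the chords that bridge them; see also \citet{jr}. Our use of kinks and chords resembles that of \citet{kt}. In their model a designer splits beliefs once, and the envelope is a function of the belief about the conflict. Here the sender herself splits beliefs, infinitely often, and the envelope is a function of her type. Their results are not used in our proofs.

\section{Model}

There are two players, a sender (an employee) and a receiver (a manager).

\paragraph{Preferences:} The sender privately observes $\theta\in[0,1]$. The prior $F$ has mean $\mu$ and a log-concave density $f$ that is positive on $(0,1)$. The receiver chooses $y\in[0,1]$; no other action is optimal under any belief. Payoffs are
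\[
u_R=-(y-\theta)^2,\qquad u_S=-(y-\theta-b)^2,\qquad b>0 .
\]
Up to a term that does not involve $y$, the payoff of sender type $t$ is
\[
\ell_y(t):=2y(t+b)-y^2,
\]
which is affine in $t$. Note that $\ell_y(0)\le b^2$ and $\ell_y(1)\le 1+2b$.

\paragraph{Timing of the game:}
\begin{enumerate}
\item The sender learns $\theta$.
\item In each round $n=1,2,\dots$, the sender and the receiver simultaneously send public messages $m_n$ and $r_n$ from standard Borel sets. The history after round $n$ is $h_n$.
\item The receiver sees the whole transcript $h=(m_1,r_1,m_2,r_2,\dots)$ and chooses $y$.
\end{enumerate}
A conversation that ends at a finite, possibly history-dependent, date is the case in which later messages are ignored.

\paragraph{Equilibrium concept:} A \emph{conversation} is a Bayesian Nash equilibrium of this game in Borel behavior strategies, for some choice of message sets. Deviations may use a private random device, which is equivalent by Kuhn's theorem \citep{aumann}. Our upper bounds never use the optimality of the receiver's messages, so they remain valid when public randomization is added.

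In equilibrium $y=\E[\theta\mid h]$ almost surely. Hence $\E u_R=-\var(\theta)+G$ and $\E u_S=\E u_R-b^2$, where
\[
G:=\var(y)
\]
is the players' common \emph{gain} over babbling. An equilibrium is \emph{informative} if $G>0$. Let $G^C(b)$ be the supremum of $G$ over all conversations.

\paragraph{Mediation:} A \emph{mediated equilibrium} assigns to each type a lottery over actions, subject to two conditions. For almost every pair $(\theta,\theta')$, type $\theta$ weakly prefers her own lottery to that of $\theta'$; and $\E[\theta\mid y]=y$. Let $G^M(b)$ be the supremum of $G$ over these. Every conversation induces a mediated equilibrium, so $G^C\le G^M$.

\section{Equilibrium of the Communication Game}

We begin with properties that conversation shares with mediation. Define
\[
\bar y(\theta):=\E[y\mid\theta],\qquad M_q(\theta):=\E[(y-q)^2\mid\theta],\qquad e(t):=\E[\theta\mid\theta>t]-\mu .
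\]

\begin{lemma}[Upper envelope]\label{lem:env}
In any mediated equilibrium there is a convex function $v$ on $[0,1]$ such that, for almost every $\theta$, the line $t\mapsto\E[\ell_y(t)\mid\theta]$ is tangent to $v$ at $\theta$. Let $\rho:=v''/2$, a finite nonnegative measure on $(0,1)$. For almost every $\theta$,
\begin{equation}\label{eq:M}
\bar y(\theta)=\bar y(0)+\rho((0,\theta)),\qquad M_q(\theta)=M_q(0)+2\int_{(0,\theta)}(t+b-q)\,d\rho(t),
\end{equation}
where $\bar y(0)$ and $M_q(0)$ denote the limits as $\theta\downarrow0$. Moreover,
\begin{align}
G&=\int(1-F(t))\,e(t)\,d\rho(t),\label{eq:G}\\
M_\mu(0)&=\int(1-F(t))\,\bigl[e(t)-2(t+b-\mu)\bigr]\,d\rho(t).\label{eq:M0}
\end{align}
\end{lemma}

We call $\rho$ the \emph{kink measure}. In a partition equilibrium it has an atom at each cutoff, equal to the jump in the action. By \eqref{eq:G}, an equilibrium is informative if and only if $\rho\ne0$.

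For the uniform prior, put $\eta:=\int(1-t)\,d\rho$. Averaging \eqref{eq:M} over $\theta$ and using $\E y=1/2$ gives
\begin{equation}\label{eq:unif}
G=\frac12\int t(1-t)\,d\rho,\qquad \eta=\frac12-\bar y(0),\qquad M_q(0)=\Bigl(\frac12-q\Bigr)^2+2(q-b)\eta-3G .
\end{equation}

Log-concavity enters the analysis only through the next lemma.

\begin{lemma}[Tails of the prior]\label{lem:prior}
For all $t\in(0,1)$, $e(t)\le t$. If $\mu\ge1/2$, then $e(t)\le t/2$.
\end{lemma}

\section{Benchmark Cases: One Round and Mediation}

The following thresholds are essentially known \citep{cs,iv14}. We include a short proof for completeness.

\begin{lemma}[Benchmarks]\label{lem:bench}
With a single message from the sender, an informative equilibrium exists if and only if $b<\mu/2$. An informative mediated equilibrium exists if and only if $b<\mu$.
\end{lemma}

For the uniform prior and $b<1/2$, \citet{ghps} prove two facts. First,
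\begin{equation}\label{eq:GM}
G^M(b)=\tfrac13\bigl(\tfrac12-b\bigr)^2 .
\end{equation}
Second, a conversation with finitely many rounds attains this gain if and only if $b\le1/8$. Setting $q=b$ in \eqref{eq:unif} recovers their observation that, in any equilibrium,
\begin{equation}\label{eq:L}
G^M(b)-G=\tfrac13M_b(0).
\end{equation}
Thus the shortfall is one third of the lowest type's loss. The optimal mediator gives her the ideal action $b$ for sure.

\section{Main Analysis}

Section 5.1 derives the restriction that separates conversation from mediation. Sections 5.2--5.4 apply it, and Section 5.5 interprets the results.

\subsection{Preliminaries}

Fix a type $k$ and a lower type $\theta$. If $v$ has kinks between them, then $k$ strictly prefers her own strategy to that of $\theta$. The next lemma says how a conversation must deliver this surplus.

\begin{lemma}[Chord bound]\label{lem:chord}
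Fix a conversation and $k\in(0,1)$. There is a bounded function $R_k\ge0$ of the transcript with the following properties.
\begin{enumerate}
\item For almost every $\theta<k$, $\displaystyle \E[R_k\mid\theta]=2\int_{(\theta,k)}(k-t)\,d\rho(t)$.
\item Almost surely on $\{\theta<k,\ R_k>0\}$, the final posterior is concentrated on $[0,k)$.
\item Almost surely on $\{\theta<k\}$, $R_k\le(k-y)_+(1+2b-y)$.
\end{enumerate}
\end{lemma}

Here $R_k$ is the payoff promised to type $k$ at the end of the transcript, in excess of $\ell_y(k)$. Continuation values are convex in the type. So the promise to $k$ can be kept below the chord joining the values of the nearest types that the receiver still considers possible. If types on both sides of $k$ survive to the end, they receive the same action, and the chord collapses to $\ell_y(k)$. The surplus must therefore come from transcripts that exclude every state above $k$. On those transcripts the action is below $k$, and the surplus is limited because the top type cannot get more than $1+2b$.

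Consequently, kinks make the lowest type's action dispersed.

\begin{corollary}[The cost of a kink]\label{cor:kink}
Let $q\in(0,1)$ and $D\ge1+2b$, and define $k\in(0,1)$ by $1/k=2/q-1/D$. In every conversation,
\begin{equation}\label{eq:kink}
M_q(0)\ge\frac{2q^2}{D}\int\Bigl(1-\frac tk\Bigr)_+d\rho(t).
\end{equation}
\end{corollary}

\subsection{When is Conversation Informative?}

Define
\[
Q(b):=\mu^2-(\mu-b)(1+2b)=2b^2+(1-2\mu)b-\mu(1-\mu).
\]
Its unique positive root is $b^*(\mu)$. Since $Q(\mu/2)=-\mu(1-\mu)/2<0<\mu^2=Q(\mu)$, we have $\mu/2<b^*(\mu)<\mu$.

\begin{proposition}[Threshold for informative conversation]\label{prop:threshold}
An informative conversation exists if and only if $b<b^*(\mu)$. In that case three rounds suffice. In particular, under the uniform prior, $G^C(b)=0$ if and only if $b\ge1/\sqrt8$.
\end{proposition}

The necessity argument compares two linear expressions in $\rho$. Identity \eqref{eq:M0} says how much each kink adds to the lowest type's dispersion $M_\mu(0)$. Inequality \eqref{eq:kink} says how much dispersion each kink requires. When $b\ge b^*(\mu)$, a kink at any location requires strictly more than it adds. There can then be no kinks.

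Below the threshold, the sender first says whether the state is extreme or moderate. After ``extreme,'' a jointly controlled lottery decides whether she goes on to say ``low'' or ``high.'' Thus, whenever some conversation is informative, either a single report or this simple protocol is informative too.

Some restriction on the shape of the prior is needed. For any $b<1/2$, a symmetric prior that is sufficiently concentrated near $0$ and $1$ admits an informative equilibrium with one message.

\subsection{Can Conversation Replace a Mediator?}

For the rest of the analysis the prior is uniform. Proposition~\ref{prop:threshold} separates conversation from mediation when $1/\sqrt8\le b<1/2$. The separation in fact begins at $1/8$.

\begin{proposition}[Distance from mediation]\label{prop:gap}
For every $b\in(1/8,1/2)$,
\[
G^M(b)-G^C(b)\ \ge\ 10^{-5}\bigl(b-\tfrac18\bigr)^2\,G^M(b)>0 .
\]
For $b\in(1/8,1/4)$, also $G^M(b)-G^C(b)\le\frac43(b-\frac18)^2$.
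\end{proposition}

We have not tried to optimize the constant. It does not depend on the horizon or the message sets, and the exponent $2$ is sharp. Together with the attainment result of \citet{ghps}, the proposition completes the comparison.

\begin{corollary}[Approximating a mediator]
Let $b<1/2$. Conversations, finite or infinite, come arbitrarily close to the optimal mediation payoff if and only if $b\le1/8$.
\end{corollary}

\paragraph{Proof sketch of Proposition~\ref{prop:gap}}
By \eqref{eq:L}, a nearly optimal conversation gives the lowest type an action close to $b$. The identities \eqref{eq:unif} then place the average kink near $(1-2b)/3$, which is below $2b$ exactly when $b>1/8$. Lemma~\ref{lem:chord} implies that a kink at $t$ is supported by transcripts whose suitably weighted average action is $t/2$. Kinks below $2b$ therefore produce actions below $b$. The main work is to show that a fixed share of this loss falls on the lowest type, and cannot be shifted to slightly higher types.

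\subsection{The Value of Conversation near the Threshold}

Corollary~\ref{cor:kink} also gives a closed-form bound, which is much stronger than Proposition~\ref{prop:gap} for large biases.

\begin{proposition}[Gain near the threshold]\label{prop:rate}
Let $b\le1/\sqrt8$, $\delta:=1/\sqrt8-b$ and $\tau:=\sqrt{(1-2b)/(1+2b)}$. Then
\begin{equation}\label{eq:rate}
G^C(b)\le\frac{\bigl(\sqrt{1/4-b^2}-b\bigr)^2}{\tau(2+\tau)}\le4\delta^2 .
\end{equation}
Conversely, there is a constant $c_0>0$ such that $G^C(b)\ge c_0\delta^2$ for all sufficiently small $\delta>0$.
\end{proposition}

Table~\ref{tab} compares the bound with the gain from mediation.

\begin{table}[t]
\centering
\caption{Conversation and mediation under the uniform prior}\label{tab}
\begin{tabular}{lccc}
\toprule
Bias $b$ & $G^M(b)$ & Upper bound on $G^C(b)$ & Ratio\\
\midrule
$0.30$ & $0.01333$ & $0.00800$ & $60\%$\\
$1/3$ & $0.00926$ & $0.00141$ & $15\%$\\
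$0.35$ & $0.00750$ & $0.00005$ & $0.7\%$\\
$0.40$ & $0.00333$ & $0$ & $0\%$\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize\textit{Notes:} Entries are rounded. The bounds come from Propositions~\ref{prop:threshold} and~\ref{prop:rate}.}
\end{table}

\subsection{Summary and Managerial Implications}

Under the uniform prior there are four regimes. For $b\le1/8$, conversation is as good as mediation. For $1/8<b<1/\sqrt8$, it is informative but bounded away from mediation. For $1/\sqrt8\le b<1/2$, only mediation is informative. For $b\ge1/2$, nothing is.

\paragraph{More meetings do not substitute for confidentiality:} In a conversation, the manager sees everything the employee does to influence her. An intermediary can act on a report that the manager never sees. At intermediate conflicts, no agenda reproduces this advantage.

\paragraph{The reach of conversation depends on the upside:} The ratio $\beta=b^*(\mu)/\mu$ solves $\mu=(1-\beta)/(2\beta^2-2\beta+1)$, so it falls from $1$ to $1/2$ as $\mu$ rises from $0$ to $1$. When the best state lies far above the mean, conversation is informative for almost every bias at which mediation is. When the mean is close to the best state, conversation barely extends the range of a single report.

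\section{Concluding Remarks}

We found the exact range of biases over which unlimited conversation can transmit information, for every log-concave prior on a bounded interval. For the uniform prior, we also found the exact range over which it can approximate a mediator. Both follow from one constraint on the kinks of the sender's value function.

We have not determined $G^C(b)$ itself for $1/8<b<1/\sqrt8$. Propositions~\ref{prop:gap} and~\ref{prop:rate} give its behavior at both ends of this interval only up to constant factors. Whether the equilibria of \citet{cghp} are optimal in between remains open.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:env}}

Let $\lambda^\theta(t):=\E[\ell_y(t)\mid\theta]$, and let $v(t)$ be the essential supremum of $\lambda^\theta(t)$ over $\theta$. Then $v$ is convex, with slopes in $[0,2]$. For almost every $\theta$, $\lambda^\theta\le v$ at all rationals, hence everywhere, and incentive compatibility gives $\lambda^\theta(\theta)\ge v(\theta)$. So $\lambda^\theta$ is tangent to $v$ at $\theta$, and $v'=2\bar y$ almost everywhere.

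Next, $M_q(\theta)=2(\theta+b-q)\bar y(\theta)-v(\theta)+q^2$. Since $dv=2\bar y\,d\theta$, we get $dM_q=2(\theta+b-q)\,d\rho$, which proves \eqref{eq:M}.

Because $\E[\theta\mid y]=y$, we have $G=\E[(\theta-\mu)\bar y(\theta)]$. Substituting \eqref{eq:M} and applying Fubini's theorem gives \eqref{eq:G}. Finally,
\[
G=\E[M_\mu(\theta)]=M_\mu(0)+2\int(1-F(t))(t+b-\mu)\,d\rho(t),
\]
which together with \eqref{eq:G} gives \eqref{eq:M0}. \qed

\subsection{Proof of Lemma~\ref{lem:prior}}

For a log-concave density, the mean residual life $\E[\theta-t\mid\theta>t]$ is nonincreasing in $t$ \citep{bb}. It is therefore at most $\mu$, which says that $e(t)\le t$.

Suppose $\mu\ge1/2$, and extend $f$ by zero outside $(0,1)$. The extension is bounded and unimodal, with some mode $c\in[0,1]$. Thus $df$ is a finite signed measure on $[0,1]$, nonnegative to the left of $c$ and nonpositive to the right. Integration by parts gives, for $t\in[0,1)$,
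\[
I(t):=\int(\theta-t)_+(2\mu-\theta)\,df(\theta)=\int_t^1(2\theta-t-2\mu)f(\theta)\,d\theta=(1-F(t))\,(2e(t)-t).
\]
In particular, $I(0)=0$. Let $\kappa=(c-t)_+/c$, with $\kappa=0$ if $c=0$. Then $(\theta-t)_+-\kappa\theta$ is nonpositive on $[0,c]$, zero at $c$, and nonnegative on $[c,1]$. Since $2\mu-\theta\ge0$ on $[0,1]$, it follows that $I(t)\le\kappa I(0)=0$. \qed

\subsection{Proof of Lemma~\ref{lem:bench}}

Write $a(x)=\E[\theta\mid\theta<x]$ and $c(x)=\E[\theta\mid\theta>x]$. Then $a(x)<x$, and $c(x)\le\mu+x$ by Lemma~\ref{lem:prior}.

The continuous function $2x+2b-a(x)-c(x)$ tends to $2b-\mu$ as $x\to0$ and to $1+2b-\mu>0$ as $x\to1$. If $b<\mu/2$, it has a root, which defines an equilibrium with two intervals. Conversely, every one-round equilibrium is a finite interval partition \citep{cs}. If it is informative, its first cutoff $x$ satisfies $2x+2b\le a(x)+c(x)<2x+\mu$, so $b<\mu/2$.

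Let $\mu/2\le b<\mu$. For small $x>0$, the action $y_1:=2x+2b-c(x)$ lies in $(a(x),\mu)$, and type $x$ is indifferent between $y_1$ and $c(x)$. Recommend $y_1$ to all types below $x$. To types above $x$, recommend $y_1$ with a fixed probability and $c(x)$ otherwise. As this probability moves from $0$ to $1$, the posterior mean after $y_1$ moves from $a(x)$ to $\mu$, so it can be set equal to $y_1$. This is an informative mediated equilibrium.

If $b\ge\mu$, the integrand in \eqref{eq:M0} is at most $-(1-F(t))t<0$. Since $M_\mu(0)\ge0$, we get $\rho=0$. \qed

\subsection{Proof of Lemma~\ref{lem:chord}}

All probabilities refer to the equilibrium law of $(\theta,h)$. Let $\pi_n$ and $\pi_\infty$ be the posteriors given $h_n$ and $h$, and let $S_n$ be the support of $\pi_n$. Then $S_0=[0,1]$, and almost surely $\theta\in S_{n+1}\subseteq S_n$.

Let $\mathcal G_n$ be the $\sigma$-field generated by $(h_n,m_{n+1})$. Given $h_n$, the message $r_{n+1}$ is independent of $(\theta,m_{n+1})$. Hence $\pi_{n+1}$ and $S_{n+1}$ can be taken $\mathcal G_n$-measurable, and
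\begin{equation}\label{eq:indep}
\E[Z\mid\theta,\mathcal G_n]=\E[Z\mid\mathcal G_n]\quad\text{for every bounded function $Z$ of $h_{n+1}$.}
\end{equation}

\paragraph{Step 1. Construct continuation values.}
A \emph{plan at $n$} is a Borel rule for the sender's messages from round $n+1$ on. It may depend on the public history and on a private random device, but not on $\theta$. Against the receiver's strategy, a plan $\sigma$ gives type $t$ after $h_n$ a payoff $\lambda_n^\sigma(t)$, which is an average of the lines $\ell_y(t)$.

For each rational $t$, choose countably many plans whose supremum is the essential supremum of the random variables $\lambda_n^\sigma(t)$ over all plans. Enumerate all the chosen plans in one list, and let $v_n$ be the pointwise supremum of their lines. Then $v_n$ is convex and $2$-Lipschitz, with $v_n(0)\le b^2$ and $v_n(1)\le1+2b$. Every plan satisfies $\lambda_n^\sigma\le v_n$ almost surely.

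We claim that, almost surely,
\begin{equation}\label{eq:A}
\E[\ell_y(t)\mid\theta,h_n]\le v_n(t)\quad\text{for all $t$, with equality at $t=\theta$.}
\end{equation}
Suppose the inequality fails at a rational $t$ with positive probability. Consider the plan that draws a fictitious type from $\pi_n$, conditioned on failure whenever that event has positive $\pi_n$-probability, and then follows that type's equilibrium strategy. It beats $v_n(t)$ with positive probability, a contradiction. Continuity extends the inequality to all $t$. If it were strict at $t=\theta$ with positive probability, the sender would gain by switching, at those $(\theta,h_n)$, to the first listed plan that does better. This proves \eqref{eq:A}. In particular, $v_0=v$.

Let $w_n(t):=\E[v_{n+1}(t)\mid\mathcal G_n]$, the average of $v_{n+1}(t)$ over $r_{n+1}$. We claim that, almost surely,
\begin{equation}\label{eq:B}
w_n(t)\le v_n(t)\quad\text{for all $t$, with equality on $S_{n+1}$.}
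\end{equation}
Suppose $w_n(t)>v_n(t)+\varepsilon$ with positive probability, for some rational $t$ and some $\varepsilon>0$. Draw $m_{n+1}$ from its equilibrium law given $h_n$, conditioned on this event whenever possible. After seeing $r_{n+1}$, follow the first listed plan at $n+1$ that is within $\varepsilon$ of $v_{n+1}(t)$. This is a plan at $n$ that beats $v_n(t)$ with positive probability, a contradiction. Furthermore, by \eqref{eq:A} and the conditional independence of $r_{n+1}$,
\[
\E[w_n(\theta)]=\E[v_{n+1}(\theta)]=\E[\ell_y(\theta)]=\E[v_n(\theta)].
\]
So $w_n(\theta)=v_n(\theta)$ almost surely. The two continuous functions then agree $\pi_{n+1}$-almost everywhere, hence on $S_{n+1}$.

\paragraph{Step 2. Define the chord.}
Let $S\subseteq[0,1]$ be nonempty and closed. Let $u$ be convex, with $u(0)\le b^2$ and $u(1)\le1+2b$. Mark the points $(t,u(t))$ for $t\in S$. Also mark $(0,b^2)$ if $0\notin S$, and $(1,1+2b)$ if $1\notin S$. Let $C(S,u)$ be the height at $k$ of the chord joining the nearest marked points on the two sides of $k$, with $C(S,u)=u(k)$ if $k\in S$. This quantity has three properties.
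\begin{enumerate}
\item[(a)] $C(S,u)\ge u(k)$, by convexity.
\item[(b)] For fixed $S$, $C(S,u)$ is an affine function of the values of $u$ at no more than two points of $S$.
\item[(c)] If $S'\subseteq S$, then $C(S,u)\le C(S',u)$.
\end{enumerate}
To see (c), note that the chord for $S'$ spans a larger interval and lies weakly above $u$ on it. Each endpoint of the chord for $S$ either lies on the graph of $u$ or is one of the two extra points. In the latter case it is also an endpoint of the chord for $S'$.

\paragraph{Step 3. Construct a martingale of promises.}
We define functions $W_n$ of $h_n$ such that
\begin{equation}\label{eq:sandwich}
v_n(k)\le W_n\le C(S_n,v_n).
\end{equation}
Start with $W_0=v(k)$. Given $W_n$, properties \eqref{eq:B}, (b) and (c) yield
\begin{align*}
\E[v_{n+1}(k)\mid\mathcal G_n]=w_n(k)\le v_n(k)\le W_n&\le C(S_n,v_n)\le C(S_{n+1},v_n)\\
&=C(S_{n+1},w_n)=\E[C(S_{n+1},v_{n+1})\mid\mathcal G_n].
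\end{align*}
Hence there is a $\mathcal G_n$-measurable $\alpha_n\in[0,1]$ such that
\[
W_{n+1}:=(1-\alpha_n)\,v_{n+1}(k)+\alpha_n\,C(S_{n+1},v_{n+1})
\]
satisfies $\E[W_{n+1}\mid\mathcal G_n]=W_n$. By (a), it also satisfies \eqref{eq:sandwich}. By \eqref{eq:indep}, $(W_n)$ is a bounded martingale for the filtration generated by $(\theta,h_n)$. It converges almost surely to a function $W$ of the transcript, and $\E[W\mid\theta]=v(k)$.

\paragraph{Step 4. Pass to the limit.}
Put $R_k:=W-\ell_y(k)$. By martingale convergence, $\E[y\mid\theta,h_n]\to y$ and $\E[y^2\mid\theta,h_n]\to y^2$ almost surely. Then \eqref{eq:A} and \eqref{eq:sandwich} give $R_k\ge0$ and $v_n(\theta)\to\ell_y(\theta)$ almost surely. By Lemma~\ref{lem:env}, for almost every $\theta<k$,
\[
\E[R_k\mid\theta]=v(k)-v(\theta)-v'(\theta)(k-\theta)=2\int_{(\theta,k)}(k-t)\,d\rho(t).
\]
This is statement 1.

For almost every transcript there is a set $\Theta$ with $\pi_\infty(\Theta)=1$ such that each $t\in\Theta$ belongs to every $S_n$ and satisfies $v_n(t)\to\ell_y(t)$. If $\Theta$ contains points $t<k\le t'$, then (c) gives
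\[
W_n\le C(\{t,t'\},v_n)\to\ell_y(k),
\]
because $\ell_y$ is affine. So $R_k=0$ in this case. Almost surely on $\{\theta<k\}$ we have $\pi_\infty([0,k))>0$. Statement 2 follows.

Finally, suppose $\pi_\infty([0,k))=1$. Since $y$ is the mean of $\pi_\infty$, there is $t\in\Theta$ with $y\le t<k$. By (c), $W_n\le C(\{t\},v_n)$. Taking limits and using $1+2b-\ell_y(1)=(1-y)(1+2b-y)$,
\[
R_k\le\frac{k-t}{1-t}\,(1-y)(1+2b-y)\le(k-y)(1+2b-y).
\]
Together with statement 2, this proves statement 3. \qed

\subsection{Proof of Corollary~\ref{cor:kink}}

For $y\le k$, the inequality of arithmetic and geometric means gives
\[
(k-y)(1+2b-y)\le kD\Bigl(1-\frac yk\Bigr)\Bigl(1-\frac yD\Bigr)\le kD\Bigl(1-\frac yq\Bigr)^2 .
\]
By statements 1 and 3 of Lemma~\ref{lem:chord}, for almost every $\theta<k$,
\[
2\int_{(\theta,k)}(k-t)\,d\rho(t)\le\frac{kD}{q^2}\,M_q(\theta).
\]
Let $\theta\downarrow0$ and rearrange. \qed

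\subsection{Proof of Proposition~\ref{prop:threshold}}\label{app:threshold}

\paragraph{Step 1. No conversation is informative if $b\ge b^*(\mu)$.}
By Lemma~\ref{lem:bench}, we may assume $b<\mu$. We first show that
\begin{equation}\label{eq:e}
e(t)<2(b/\mu)^2\,t\qquad\text{for all }t\in(0,1).
\end{equation}
If $\mu\ge1/2$, this follows from $e(t)\le t/2$ and $b>\mu/2$. If $\mu<1/2$, then
\[
Q(\mu/\sqrt2)=\mu(1-2\mu)(1/\sqrt2-1)<0 .
\]
So $b>\mu/\sqrt2$, and \eqref{eq:e} follows from $e(t)\le t$.

Apply Corollary~\ref{cor:kink} with $q=\mu$ and $D=\mu^2/(\mu-b)$. The requirement $D\ge1+2b$ is exactly $Q(b)\ge0$. Here $1/k=(\mu+b)/\mu^2$, and \eqref{eq:kink} becomes
\[
M_\mu(0)\ge\int\phi(t)_+\,d\rho(t),\qquad \phi(t):=2(b/\mu)^2t-2(t+b-\mu).
\]
On the other hand, by \eqref{eq:e} the integrand in \eqref{eq:M0} is strictly less than $(1-F(t))\phi(t)\le\phi(t)_+$ at every $t\in(0,1)$. The two statements are compatible only if $\rho=0$. Hence $G=0$.

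\paragraph{Step 2. Describe a candidate equilibrium.}
By Lemma~\ref{lem:bench}, it remains to treat $\mu/2\le b<b^*(\mu)$. We follow \citet{km}. For small $\varepsilon>0$ and $\gamma\in[0,1)$, define $x<z$ by $F(x)=\varepsilon(1-\gamma)$ and $1-F(z)=\varepsilon\gamma$. Let $y_L,y_M,y_H$ be the conditional means of $\theta$ on $[0,x]$, $[x,z]$ and $[z,1]$, with $y_H=1$ if $\gamma=0$. Let $y_0=(1-\gamma)y_L+\gamma y_H$.

In round 1 the sender says whether $\theta\in[x,z]$. If she says yes, the action is $y_M$. Otherwise, in round 2 both players send independent uniform numbers in $[0,1)$. If the fractional part of the sum is at least $p$, the action is $y_0$. If it is less than $p$, the sender says ``low'' or ``high'' in round 3, and the action is $y_L$ or $y_H$. Any unused message is read as one of the used ones, and all other messages are ignored.

Neither player can affect the lottery, and the actions are posterior means. In effect, the sender chooses among three lines:
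\[
\lambda_L=(1-p)\ell_{y_0}+p\,\ell_{y_L},\qquad \ell_{y_M},\qquad \lambda_H=(1-p)\ell_{y_0}+p\,\ell_{y_H}.
\]
Write $A(y)=2x+2b-y-y_0$ and $B(y)=2z+2b-y-y_0$. Then $\ell_y(x)-\ell_{y_0}(x)=(y-y_0)A(y)$, and the same holds at $z$ with $B$. Suppose that
\begin{equation}\label{eq:side}
0<\gamma<1,\qquad y_0<y_M,\qquad y_H<z+b .
\end{equation}
Then $\ell_{y_0}(z)<\ell_{y_M}(z)<\ell_{y_H}(z)$, so
\begin{equation}\label{eq:p}
p:=\frac{(y_M-y_0)B(y_M)}{(y_H-y_0)B(y_H)}\in(0,1),
\end{equation}
and this $p$ gives $\lambda_H(z)=\ell_{y_M}(z)$. The other indifference condition, $\lambda_L(x)=\ell_{y_M}(x)$, is then equivalent to
\[
H(\gamma,\varepsilon):=(y_H-y_0)A(y_M)B(y_H)+(y_0-y_L)A(y_L)B(y_M)=0 .
\]

If \eqref{eq:side} holds and $H=0$, the candidate is an equilibrium. Indeed, the slope of $\lambda_L$ is at most $2y_0<2y_M$. The line $\lambda_H$ is strictly below $\ell_{y_M}$ at $t=y_M-b<z$ and meets it at $z$, so its slope exceeds $2y_M$. The upper envelope is therefore $\lambda_L$ on $[0,x]$, $\ell_{y_M}$ on $[x,z]$, and $\lambda_H$ on $[z,1]$, as prescribed. The equilibrium is informative because $y_L\ne y_H$.

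\paragraph{Step 3. Solve $H=0$.}
As $\varepsilon\to0$, we have $(x,y_L,z,y_H,y_0,y_M)\to(0,0,1,1,\gamma,\mu)$ uniformly in $\gamma$. Hence $H$ converges uniformly to
\begin{align*}
H(\gamma,0)&=(1-\gamma)(2b-\mu-\gamma)(1+2b-\gamma)+\gamma(2b-\gamma)(2+2b-\mu-\gamma)\\
&=(2b-\mu)(1+2b)-\gamma(1+2b-2\mu).
\end{align*}
Since $H(\mu,0)=2Q(b)<0$, there is $\gamma_1\in(0,\mu)$ with $H(\gamma_1,\varepsilon)<0$ for all small $\varepsilon$.

At $\gamma=0$ we have $z=y_H=1$ and $y_0=y_L<x$, and $y_M\le\mu+x$ by Lemma~\ref{lem:prior}. Thus $A(y_M)>2b-\mu\ge0$, and $H(0,\varepsilon)>0$. By continuity, $H(\cdot,\varepsilon)$ has a root in $(0,\gamma_1)$. Because $\gamma_1<\mu$, the root satisfies \eqref{eq:side} when $\varepsilon$ is small. \qed

\subsection{Proof of Proposition~\ref{prop:gap}}

For $b<1/4$, the one-round equilibrium with two intervals has $G=1/16-b^2$, which equals $G^M(b)-\frac43(b-\frac18)^2$. This proves the second claim.

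For the first, fix a conversation and put $L:=M_b(0)$. We use $1/8<b<1/2$ throughout. By \eqref{eq:M}, $M_b(\theta)=L+2\int_{(0,\theta)}t\,d\rho$.

\paragraph{Step 1. Bound the kinks below $b$.}
By Lemma~\ref{lem:chord} and $1+2b\le2$,
\[
\int_{(\theta,k)}(k-t)\,d\rho(t)\le\E[(k-y)_+\mid\theta].
\]
For almost every $\theta$ this holds for all rational $k\in(\theta,1)$, hence for all $k\in(\theta,1)$ by continuity. First take $k=b$; then, separately, integrate over $k\in(\theta,b)$. Letting $\theta\downarrow0$ in each case gives
\begin{equation}\label{eq:low}
\int(b-t)_+\,d\rho\le\sqrt L,\qquad \int(b-t)_+^2\,d\rho\le L .
\end{equation}

\paragraph{Step 2. Record two consequences of $y=\E[\theta\mid h]$.}
For $c\in(0,1)$,
\begin{equation}\label{eq:c}
\begin{aligned}
\E[(b-y)_+^2(c-y)]&=\E[(b-y)_+^2(c-\theta)]\\
&\le\int_0^c(c-\theta)M_b(\theta)\,d\theta=\frac{c^2}2L+\int t(c-t)_+^2\,d\rho .
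\end{aligned}
\end{equation}
Next, by statement 2 of Lemma~\ref{lem:chord}, $R_k\mathbf 1\{\theta<k\}$ almost surely equals $R_k\mathbf 1\{\pi_\infty([0,k))=1\}$, which is a function of the transcript. So $\E[R_ky;\theta<k]=\E[R_k\theta;\theta<k]$. Statement 1 and Fubini's theorem now give
\begin{equation}\label{eq:mom}
\E[R_k;\theta<k]=2\int t(k-t)_+\,d\rho,\qquad \E[R_k\,y;\theta<k]=\int t^2(k-t)_+\,d\rho .
\end{equation}

\paragraph{Step 3. Bound the actions below $b$.}
Taking $c=b$ in \eqref{eq:c} and using \eqref{eq:low},
\[
\E[(b-y)_+^3]\le(b^2/2+b)L .
\]
Let $k=3b/2$ and $Y:=2\int t(k-t)_+\,d\rho$. By \eqref{eq:mom}, the weights $R_k\mathbf 1\{\theta<k\}$ have total mass $Y$. If $Y>0$, the weighted mean of $y$ is at most $k/2=3b/4$. The weights are at most $k(1+2b)\le3b$. Jensen's inequality yields
\[
Y\,(b/4)^3\le\E[R_k(b-y)_+^3;\theta<k]\le3b\,(b^2/2+b)L .
\]
Thus $Y\le(96+192/b)L\le1632L$. Now take $c=3b/2$ in \eqref{eq:c}:
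\[
\frac b2\,\E[(b-y)_+^2]\le\frac98b^2L+\frac{3b}4Y .
\]
It follows that $\E[(b-y)_+^2]\le2500L$, and so
\begin{equation}\label{eq:first}
\E[(b-y)_+]\le50\sqrt L .
\end{equation}

\paragraph{Step 4. Bound the average kink from below.}
Define $T:=\int(1-t)(2b-t)\,d\rho$. Let $k=3b-2b^2$, which lies in $(2b,1)$. On $\{\theta<k\}$ we have $R_k\le b(3-2b)(1+2b)\le4b$. By \eqref{eq:mom} and \eqref{eq:first},
\[
X:=\int t(k-t)_+(2b-t)\,d\rho=\E[R_k(b-y);\theta<k]\le200\,b\sqrt L .
\]
The choice of $k$ gives the identity $t(k-t)=2b^2(1-t)+(t-b)(2b-t)$. Hence, for every $t\in(0,1)$,
\[
t(k-t)_+(2b-t)\ge2b^2(1-t)(2b-t)-4b^2(b-t)_+ .
\]
For $t\le k$ this follows from the identity. For $t>k$ the left side is zero and the right side is negative. Integrating and using \eqref{eq:low}, we get $X\ge2b^2T-4b^2\sqrt L$. Therefore
\[
T\le(100/b+2)\sqrt L\le802\sqrt L .
\]

\paragraph{Step 5. Compare with the equilibrium identities.}
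By \eqref{eq:unif}, $T=2b\eta-2G$. Since $(\bar y(0)-b)^2\le L$, we have $\eta\ge1/2-b-\sqrt L$. Also $G\le\frac13(\frac12-b)^2$. Thus
\[
T\ge\frac83\Bigl(\frac12-b\Bigr)\Bigl(b-\frac18\Bigr)-\sqrt L .
\]
Combining this with Step 4 gives $803\sqrt L\ge\frac83(\frac12-b)(b-\frac18)$. Since $(3\cdot803/8)^2<10^5$, equations \eqref{eq:GM} and \eqref{eq:L} imply
\[
G^M(b)-G=L/3\ge10^{-5}\bigl(b-\tfrac18\bigr)^2G^M(b).
\]
The bound does not depend on the conversation, so it passes to the supremum. \qed

\subsection{Proof of Proposition~\ref{prop:rate}}

\paragraph{Step 1. Prove the upper bound.}
Apply Corollary~\ref{cor:kink} with $D=1+2b$ and
\[
q=\frac{D(1-\tau)}2=\frac12+b-\sqrt{\frac14-b^2}\in\Bigl(0,\frac12\Bigr].
\]
Direct calculation gives $q^2/D=q-b$ and $4q^2/(Dk)=3-\tau(2+\tau)$. Since $(1-t/k)_+\ge(1-t)(1-t/k)$ on $(0,1)$, equations \eqref{eq:unif} and \eqref{eq:kink} yield
\[
\Bigl(\frac12-q\Bigr)^2+2(q-b)\eta-3G\ \ge\ \frac{2q^2}D\Bigl(\eta-\frac{2G}k\Bigr).
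\]
The terms in $\eta$ cancel, leaving $\tau(2+\tau)G\le(1/2-q)^2$. This is the first inequality in \eqref{eq:rate}.

For the second, $\tau\ge\sqrt2-1$ gives $\tau(2+\tau)\ge1$. The function $\sqrt{1/4-b^2}-b$ is concave, and at $b=1/\sqrt8$ it has value $0$ and slope $-2$. It therefore lies in $[0,2\delta]$.

\paragraph{Step 2. Prove the lower bound.}
Use the construction in Appendix~\ref{app:threshold}, with $b\ge1/4$. For the uniform prior, $x=\varepsilon(1-\gamma)$, $z=1-\varepsilon\gamma$ and $y_M-y_0=1/2-\gamma$. Moreover, $H$ is a polynomial in $(\gamma,\varepsilon,b)$, and
\[
H(1/2,0)=4b^2-1/2\le-2\delta .
\]
Since $H$ is Lipschitz on $[0,1]^3$, there is a constant $\kappa\in(0,1)$, independent of $b$, such that $H(1/2-\kappa\delta,\kappa\delta)<0$. Take $\varepsilon=\kappa\delta$. As before, $H(0,\varepsilon)>0$, so there is a root $\gamma\in(0,1/2-\kappa\delta)$. It satisfies \eqref{eq:side} when $\delta$ is small.

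Because $B(y_M)\ge B(y_H)>0$ and $y_H-y_0\le1$, equation \eqref{eq:p} gives $p\ge1/2-\gamma\ge\kappa\delta$. The action $y_L\le1/4$ is taken with probability $p\,\varepsilon(1-\gamma)\ge\kappa^2\delta^2/2$. Hence $G\ge\kappa^2\delta^2/32$. \qed

\end{document}
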